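# A SHORT PROOF THAT A TWO-COLOR SCENERY CAN BE RECONSTRUCTED ALONG A SIMPLE RANDOM WALK PATH

Claude

*Autonomous unpublished manuscript*

Color the integers by independent tosses of a fair coin, and record the colors seen by an independent simple random walk. Matzinger proved that this record a.s. determines the coloring up to translation and reflection. We give a short, self-contained proof. From the record we extract an infinite set of times at which the walk is at one and the same site. The two halves of the scenery are then read off from the observations just before those times.

**1. Introduction.** By a *scenery* we mean an element of $\{0,1\}^{\mathbb Z}$. Sceneries $\xi$ and $\eta$ are *equivalent*, written $\xi\approx\eta$, if for some $z\in\mathbb Z$ and $u\in\{-1,1\}$ we have $\eta(x)=\xi(z+ux)$ for all $x$. Let $S$ be a simple symmetric random walk on $\mathbb Z$ with $S(0)=0$. The *color record* of $\xi$ is
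$$\chi(t):=\xi(S(t)),\qquad t\in\mathbb N=\{0,1,2,\dots\}.$$
The problem is to recover $\xi$ from $\chi$ alone. In general the record reveals neither the origin nor the orientation, so one asks for $\xi$ up to equivalence. Even this is impossible for some sceneries, as Lindenstrauss [5] showed. For almost every scenery, however, it can be done.

THEOREM 1 (Matzinger [8]). *Let the $\xi(x)$, $x\in\mathbb Z$, be i.i.d. Bernoulli variables with parameter $\frac12$, independent of $S$. There is a Borel map $\mathcal A:\{0,1\}^{\mathbb N}\to\{0,1\}^{\mathbb Z}$ such that $P(\mathcal A(\chi)\approx\xi)=1$.*

The theorem grew out of the problem of *distinguishing* two given sceneries, that is, of deciding whether their color records have mutually singular laws. Benjamini and Kesten [1] showed that almost every pair can be distinguished. Kesten [3] showed that a change at a single site can be detected if there are enough colors, and asked whether two suffice. Matzinger proved reconstruction for three colors in [7] and for two colors in [8]. The latter result answers Kesten's question.

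COROLLARY 2 ([8]). *Almost every two-color scenery can be distinguished from each scenery that differs from it at exactly one site.*

Other papers treat harder models, such as walks with jumps [4, 6] or with holding [10], by long arguments; see [2] for a survey.

The proof in [8] locates the walk by a statistical test, whose analysis requires the joint laws of nested crossings and a large deviation bound. The test is used on two different scales to recover a finite piece of scenery, and the pieces are then fitted together. Our proof needs no statistical test and no assembly of pieces. It locates the walk by a deterministic induction on scales, which is valid at all times simultaneously. Its probabilistic part consists of two elementary estimates and two zero–one arguments. The map $\mathcal A$ is explicit. It uses the whole record, and we give no bound on the number of observations needed for a finite piece.

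Three ingredients come from [8], and we reprove them. They are the coding of the scenery by a nearest-neighbor walk, the fact that a monotone stretch of the coded record can only be produced by walking straight, and the use of shortest time intervals to find straight passages. Monotone stretches correspond to words such as $001100$. These are considered as markers in Section 2.1 of [8], but are set aside because every word recurs in the scenery. Long blocks serve as landmarks in Matzinger and Rolles [10], and Matzinger and Pachon Pinzon [9] recognize exponentially many visits to a known piece of scenery. What we add is a chain of markers, one for each scale. Each marker is unique within the region certified by the next larger one, so the chain singles out one site of $\mathbb Z$.

**2. Reconstructing the scenery from the visits to one site.** All paths below have steps $\pm1$. A path is *straight* if all its steps are equal. Intervals of sites or of times are integer intervals.

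2.1. *Simplified example.* Suppose that a bell rings at some of the visits of $S$ to a site $z$, and never elsewhere. Suppose also that we can recognize the visits of $S$ to a set $B$ of sites. Look for the shortest time interval that begins in $B$ and ends with the bell. If the bell rings often enough, then during this interval $S$ walks straight to $z$ from the nearest point of $B$, and the record displays the scenery between the two. Now let $B$ recede, with its nearest point sometimes on the left and sometimes on the right. Both halves of the scenery appear in the limit.

The following definition says what we need from the bell.

DEFINITION 3. A set $M\subset\mathbb N$ is *anchored at* $z\in\mathbb Z$ if:

(a) $S(t)=z$ for every $t\in M$;

(b) for every $x\in\mathbb Z$ there is $t\in M$ with $t\ge|x-z|$ and $S(t-|x-z|)=x$.

2.2. *The scenery as a nearest-neighbor walk.* Let $\varphi$ be the $4$-periodic scenery with
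$$\varphi(0)=\varphi(1)=\chi(0),\qquad \varphi(2)=\varphi(3)=1-\chi(0).$$
The two neighbors of any integer have different colors under $\varphi$. Since $\chi(0)=\xi(0)$, there are therefore unique paths $R:\mathbb Z\to\mathbb Z$ and $T:\mathbb N\to\mathbb Z$ with
$$R(0)=T(0)=0,\qquad \varphi\circ R=\xi,\qquad \varphi\circ T=\chi .$$
For example, $\chi=(0,0,1,1,0,1,\dots)$ gives $T=(0,1,2,3,4,3,\dots)$. The path $T$ is a function of $\chi$, and by uniqueness
$$T=R\circ S.$$

Reveal the colors of $\xi$ outward from $0$. The two possible values of each new color give the two possible values of the new increment of $R$. Hence the increments of $R$ are i.i.d. fair signs, independent of $S$. We call $R(x)$ the *height* of $x$. The sets $B$ of Section 2.1 will be level sets of $R$.

2.3. *Localization test.* For $k\ge1$, put $h_k:=(3/2)^k$. Let $I_k$ be the largest interval containing $0$ on which $|R|\le h_k$. These intervals increase to $\mathbb Z$.

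DEFINITION 4. A site $x$ is a *$k$-foot* if $R(x+uk)=R(x)+k$ for some $u\in\{-1,1\}$. A time $s$ is a *$k$-climb* if $T(s+k)=T(s)+k$. For $t\in\mathbb N$, let
$$H_k(t):=\{T(s):\ s\ge t,\ s\text{ is a $k$-climb, and }|T|\le h_k\text{ on }[t,s]\}.$$

The set $H_k(t)$ is finite and is determined by $\chi$. It is related to the hidden position of the walk as follows.

LEMMA 5. (i) *If $s$ is a $k$-climb, then $S(s)$ is a $k$-foot of height $T(s)$.*

(ii) *If $t\le s$ and $|T|\le h_k$ on $[t,s]$, then $S(t)\in I_k$ if and only if $S(s)\in I_k$.*

(iii) *Every element of $H_k(0)$ is the height of a $k$-foot in $I_k$.*

PROOF. (i) The path $T$ takes $k+1$ distinct values on $[s,s+k]$. So does $S$, which is therefore straight there.

(ii) The set $S([t,s])$ is an interval on which $|R|\le h_k$. If it meets $I_k$, it lies in $I_k$.

(iii) Combine (i) and (ii) with $S(0)\in I_k$. □

*Localization test at level $n$.* Let $M^n$ be the set of times $t$ such that:

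1. $t$ is an $n$-climb and $T(t)=\min H_n(0)$;
2. $H_k(t)\cap H_k(0)\neq\emptyset$ for every $k>n$.

If $H_n(0)$ is empty, put $M^n:=\emptyset$. We shall prove that a.s. $M^n$ is anchored for all large $n$.

The choice of $h_k$ comes from a rough count, which Section 3.2 replaces by a proof. The interval $I_k$ has about $(9/4)^k$ sites, and so contains about $(9/8)^k$ $k$-feet. Their heights are spread over about $(3/2)^k$ values. Since $1<(9/8)^2<3/2$, we expect feet to exist and to be identified by their heights.

2.4. *The reconstruction algorithm at level $n$.* We store a binary sequence $\eta$ as the number $\sum_{i\ge0}3^{-i}\eta(i)$. This coding is a homeomorphism from $\{0,1\}^{\mathbb N}$ onto a compact subset of $\mathbb R$.

ALGORITHM 6. (i) For each $j\ge1$, let $(d_j,t_j)$ be the lexicographically least pair $(d,t)$ such that
$$t\in M^n,\qquad 0\le d\le t,\qquad T(t-d)=T(t)+j. \tag{1}$$

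(ii) Put $c_j:=\sum_{i=0}^{d_j}3^{-i}\chi(t_j-i)$.

(iii) Output the scenery $\mathcal A^n(\chi):=\eta$ given by
$$\sum_{i\ge0}3^{-i}\eta(i)=\limsup_{j\to\infty}c_j,\qquad \sum_{i\ge0}3^{-i}\eta(-i)=\liminf_{j\to\infty}c_j .$$
If some pair in (i) or the scenery in (iii) does not exist, output the zero scenery.

Each $T(t)$ depends on finitely many coordinates of $\chi$, and the definitions of $M^n$ and $c_j$ quantify only over integers. Hence $\mathcal A^n$ is a Borel map on $\{0,1\}^{\mathbb N}$.

**3. Proof that the reconstruction at level $n$ works.** Let $x_k$ be the least $x\ge0$ with $R(x+k)=R(x)+k$. For $z\in\mathbb Z$ and $j\ge0$, let
$$a_j^{\pm}(z):=\min\{d\ge0: R(z\pm d)=R(z)+j\}.$$
We discard the null event that one of these numbers is infinite. Let $G_k$ be the set of paths $p:\mathbb N\to\mathbb Z$, starting at $0$, such that for some $s$,
$$p([0,s])\subset I_k,\qquad p(s)=x_k,\qquad p(s+k)=x_k+k .$$
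Put $G^n:=\bigcap_{k\ge n}G_k$. These sets depend only on $R$. A *loop* is a finite path from $0$ to $0$. Define the events
$$
\begin{aligned}
E^k_{\rm unique}&:=\{\text{distinct $k$-feet in $I_{k+1}$ have distinct heights}\},\\
E^k_{\rm climb}&:=\{S\in G_k\},\\
E^n_{\rm repeat}&:=\{\text{for every loop $\gamma$ there is a time $r$ at which $S$ has}\\
&\qquad\quad\text{just finished tracing $\gamma$ and } S(r+\cdot)\in G^n\},\\
E_{\rm sides}&:=\{\text{for every $z$, each of } a_j^+(z)<a_j^-(z)\text{ and }a_j^-(z)<a_j^+(z)\\
&\qquad\quad\text{holds for infinitely many $j$}\},
\end{aligned}
$$
and let
$$E^n:=E_{\rm sides}\cap E^n_{\rm repeat}\cap\bigcap_{k\ge n}\bigl(E^k_{\rm unique}\cap E^k_{\rm climb}\bigr).$$
Section 3.1 shows that the algorithm succeeds on $E^n$ when $n\ge7$. Section 3.2 shows that a.s. $E^n$ holds for all large $n$.

3.1. *Combinatorics.*

LEMMA 7. *If $n\ge7$ and $E^n$ holds, then $M^n$ is anchored at some site.*

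PROOF. Since $S\in G^n$,
$$R(x_k)\in H_k(0)\qquad\text{for all }k\ge n. \tag{2}$$
In particular $H_n(0)\ne\emptyset$. By Lemma 5(iii), there is an $n$-foot $z\in I_n$ of height $\min H_n(0)$. We check Definition 3 for this $z$.

(a) Let $t\in M^n$. We claim that, for every $k>n$,
$$S(t)\in I_{k+1}\quad\Longrightarrow\quad S(t)\in I_k. \tag{3}$$
Suppose that $S(t)\in I_{k+1}$. Condition 2 of the test gives a $k$-climb $s\ge t$ with $T(s)\in H_k(0)$ and $|T|\le h_k<h_{k+1}$ on $[t,s]$. By Lemma 5, $S(s)$ is a $k$-foot in $I_{k+1}$ with the same height as a $k$-foot in $I_k$. By $E^k_{\rm unique}$ the two feet coincide, so $S(s)\in I_k$. Lemma 5(ii) now gives $S(t)\in I_k$, proving (3).

The site $S(t)$ lies in $I_k$ for all large $k$. Applying (3) repeatedly, we get $S(t)\in I_{n+1}$. By condition 1 of the test, $S(t)$ is an $n$-foot with the same height as $z$. Hence $S(t)=z$, by $E^n_{\rm unique}$.

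(b) Choose $u\in\{-1,1\}$ with $R(z+un)=R(z)+n$. For $n\ge7$ we have $h_n+n\le h_{n+1}$, so $z+un\in I_{n+1}$. Given $x\in\mathbb Z$, let $\gamma$ be the loop made of the four straight legs
$$0\ \to\ x\ \to\ z\ \to\ z+un\ \to\ 0 .$$
Take $r$ as in $E^n_{\rm repeat}$, and let $t$ be the time at which the second leg of this tracing of $\gamma$ ends. Then $S(t-|x-z|)=x$, and the third leg shows that $t$ satisfies condition 1 of the test.

Let $k>n$. The last two legs stay in $I_{n+1}$, so $|T|\le h_k$ on $[t,r]$. As $S(r+\cdot)\in G_k$, it follows that $R(x_k)\in H_k(t)$. Together with (2), this gives condition 2. Thus $t\in M^n$. □

LEMMA 8. *If $M^n$ is anchored at $z$ and $E_{\rm sides}$ holds, then $\mathcal A^n(\chi)\approx\xi$.*

PROOF. Write $a_j^\pm$ for $a_j^\pm(z)$. If $(d,t)$ satisfies (1), then $S(t)=z$ and $S(t-d)$ has height $R(z)+j$. With $u$ the sign of $S(t-d)-z$, we therefore have
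$$d\ \ge\ |S(t-d)-z|\ \ge\ a_j^{u}\ \ge\ \min(a_j^+,a_j^-).$$
By Definition 3(b), some pair satisfying (1) has $d=\min(a_j^+,a_j^-)$. So all three inequalities are equalities for $(d_j,t_j)$. Hence there is a sign $u_j$ with $a_j^{u_j}=\min(a_j^+,a_j^-)$ and
$$S(t_j-i)=z+u_ji\qquad\text{for }0\le i\le d_j .$$
By $E_{\rm sides}$, each sign occurs infinitely often among the $u_j$. Also $d_j\ge j$. The limit points of $(c_j)$ are thus exactly
$$\sum_{i\ge0}3^{-i}\xi(z+i)\qquad\text{and}\qquad\sum_{i\ge0}3^{-i}\xi(z-i),$$
and the output is $\xi(z+\cdot)$ or $\xi(z-\cdot)$. □

3.2. *Probability bounds.* We use three textbook facts about a simple random walk $W$ started at $0$.

FACT a (Gambler's ruin). For integers $a\ge1$ and $b\ge0$, the walk hits $-a$ before $b$ with probability $b/(a+b)$, and the mean time to hit $\{-a,b\}$ is $ab$. In particular, an excursion from $0$ reaches distance $a$ with probability $1/a$.

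FACT b (Kolmogorov's inequality). For $h>0$, $P(\max_{i\le m}|W(i)|>h)\le m/h^2$.

FACT c. For all $y$, $P(W(m)=y)\le\binom{m}{\lfloor m/2\rfloor}2^{-m}\le(m+1)^{-1/2}$.

LEMMA 9. *Almost surely, $E^n$ holds for all large $n$.*

PROOF. We treat the four kinds of events in turn.

*The events $E^k_{\rm unique}$.* Put $N:=(5/2)^k$. By Fact a, the mean exit time of a simple random walk from $[-h,h]$ is at most $(h+1)^2$. Markov's inequality, applied to both halves of $R$, gives
$$P\bigl(I_{k+1}\not\subset[-N,N]\bigr)\le 2(h_{k+1}+1)^2/N=O\bigl((9/10)^k\bigr). \tag{4}$$

Suppose that two distinct $k$-feet in $[-N,N]$ have the same height. Then there are intervals $[v,v+k]$ and $[v',v'+k]$, with $v<v'$ and both meeting $[-N,N]$, on which $R$ is monotone and has the same image. They share no edge, since otherwise $R$ would be monotone on their union and the images would differ. So $v'=v+k+m$ with $0\le m\le2N$.

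Fix $v$, $m$ and the directions in which $R$ moves on the two intervals. The $2k$ increments on these intervals take the required values with probability $4^{-k}$. Equality of the images then prescribes the sum of the $m$ increments in between, which are independent of those $2k$. By Fact c, the probability that two such feet exist is at most
$$4\,(2N+k+1)\,4^{-k}\sum_{0\le m\le2N}(m+1)^{-1/2}=O\bigl(4^{-k}N^{3/2}\bigr)=O\bigl((125/128)^{k/2}\bigr). \tag{5}$$
Both (4) and (5) are summable in $k$. By the Borel–Cantelli lemma, a.s. $E^k_{\rm unique}$ holds for all large $k$.

*The events $E^k_{\rm climb}$.* The path $R$ is increasing on each block $[ik,(i+1)k]$ independently with probability $2^{-k}$. Hence $E[x_k]\le k2^k$. Given $R$, the successive excursions of $S$ from $x_k$ are i.i.d., and each begins with $k$ steps to the right with probability $2^{-k}$. Let $s$ be the starting time of the first one that does.

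Put $D:=\lceil(11/5)^k\rceil$ and consider the following four events.

1. $x_k\ge D$. By Markov's inequality, this has probability at most $k2^k/D$.
2. $S$ hits $-D$ before $x_k$. By Fact a, this has probability at most $E[x_k]/D\le k2^k/D$.
3. An excursion from $x_k$ completed by time $s$ reaches distance $D$ from $x_k$. Summing over the number $i$ of excursions preceding it, and using Fact a, we bound the probability by $\sum_{i\ge0}(1-2^{-k})^i/D=2^k/D$.
4. $[-2D,2D]\not\subset I_k$. By Fact b, this has probability at most $4D/h_k^2$.

If none of them occurs, then $S([0,s])\subset[-2D,2D]\subset I_k$, so $S\in G_k$. Thus
$$P(S\notin G_k)=O\bigl(k(10/11)^k+(44/45)^k\bigr).$$
This is summable, so a.s. $E^k_{\rm climb}$ holds for all large $k$.

*The events $E^n_{\rm repeat}$.* By the previous step, $P(S\in G^n\mid R)\to1$ a.s. It is therefore enough to fix $R$ and $n$ with $P(S\in G^n\mid R)>0$, and to show that $E^n_{\rm repeat}$ has conditional probability $1$.

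Let $\gamma$ be a loop with $\ell$ steps. Let $C$ be the set of paths that first trace $\gamma$ and then follow a path in $G^n$. Then
$$P(S\in C\mid R)=2^{-\ell}P(S\in G^n\mid R)>0.$$
The excursions of $S$ from $0$ are i.i.d., so deleting the first excursion is an ergodic, measure-preserving map. By the ergodic theorem, a.s. $S(\rho+\cdot)\in C$ for some time $\rho$ with $S(\rho)=0$. The time $r:=\rho+\ell$ is as required for $\gamma$, and there are only countably many loops.

*The event $E_{\rm sides}$.* Fix a nonrandom $z$. The sequences $(a_j^+(z))_j$ and $(a_j^-(z))_j$ are the first passage times of two independent simple random walks. So $Y_j:=a_j^+(z)-a_j^-(z)$ has i.i.d. symmetric increments, which are nonzero with positive probability. The events $\{Y_j>0\text{ infinitely often}\}$ and $\{Y_j<0\text{ infinitely often}\}$ have the same probability, which is $0$ or $1$ by the Hewitt–Savage law. It is not $0$, since a.s. infinitely many increments are nonzero. Intersecting over $z$ gives $P(E_{\rm sides})=1$. □

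**4. Why the reconstruction of $\boldsymbol\xi$ works.** It remains to choose a successful level by looking only at the record. We do so by comparing the candidate outputs up to equivalence; a related device is used in [6].

PROOF OF THEOREM 1. Let $\nu(\chi)$ be the least $n\ge1$ such that $\mathcal A^m(\chi)\approx\mathcal A^n(\chi)$ for all $m\ge n$, or $1$ if there is no such $n$. Put
$$\mathcal A(\chi):=\mathcal A^{\nu(\chi)}(\chi).$$
The relation $\approx$ is a countable union of closed sets, so $\mathcal A$ is Borel. By Lemmas 7–9, a.s. $\mathcal A^m(\chi)\approx\xi$ for all large $m$. On this event an $n$ as above exists, and for large $m$,
$$\mathcal A(\chi)\approx\mathcal A^m(\chi)\approx\xi. \qquad\square$$

PROOF OF COROLLARY 2. By Fubini's theorem, almost every scenery $\zeta$ satisfies $P(\mathcal A(\zeta\circ S)\approx\zeta)=1$. Changing the color of a given site preserves the product measure. So a.s. $\xi$ and all its one-site modifications have this property. Also, a.s. $\xi$ differs at infinitely many sites from its image under each nontrivial translation and each reflection, so no such modification is equivalent to $\xi$. The set of records $\omega$ with $\mathcal A(\omega)\approx\xi$ then has probability $1$ under $\xi$ and probability $0$ under each modification. □
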